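\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ug}{\underline{g}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Th}{TH}

\title{A short proof of the local oracle inequality\\
under single-index constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lepski and Serdyukova (2014) proved a pointwise oracle inequality for a
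kernel estimator that adapts to the index vector and to the link function
in single-index regression with random design. We give a short,
self-contained proof for the same estimator, with the same thresholds,
assumptions and range of sample sizes. It consists of a pathwise comparison,
one bias estimate, and Bernstein's inequality on a grid. Chaining, upper
functions and Rosenthal's inequality are not needed.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G05; secondary 62G08,
62G20.

\noindent\emph{Key words and phrases.} Single-index model, oracle inequality,
adaptive estimation, Bernstein's inequality.

\section{Introduction}

The subject of this note is the estimation of a single-index regression
function at a point. We reprove by elementary means the main result of
\citet{LS14}, their Theorem~1, from which their global oracle inequality and
their adaptive upper bounds are derived.

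\paragraph{Model and setup.}
The data are $(X_i,Y_i)\in\R^2\times\R$, $i=1,\dots,n$, with
\[
Y_i=F(X_i)+\varepsilon_i,\qquad F(x)=f(x^\top\theta^*).
\]
The link $f$ and the unit vector $\theta^*\in\Sph$ are unknown. The $X_i$ are
i.i.d.\ with a known density $g$, and the $\varepsilon_i$ are i.i.d.\ and
independent of the design. For $r\ge1$ and $t\in[-1/2,1/2]^2$, the risk of an
estimator $\hF$ is
\[
\mathcal R^{(n)}_{r,t}(\hF,F)=\bigl(\E|\hF(t)-F(t)|^r\bigr)^{1/r}.
\]

\paragraph{Main assumptions.}
The conditions are those of \citet{LS14}.

\begin{assumption}\label{a:noise}
The density of $\varepsilon_1$ lies in the class $\mathfrak P$ of symmetric
densities $p$ with $\int_x^\infty p\le\Upsilon e^{-\Omega x^\omega}$ for all
$x\ge0$. Here $\Upsilon>0$, $\Omega\in(0,1]$ and $\omega>0$ are fixed.
\end{assumption}

\begin{assumption}
For some $\ug\in(0,1)$, we have $g\ge\ug$ on $[-3,3]^2$.
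\end{assumption}

\begin{assumption}
For some $\beta_0\in(0,1)$ and $M>0$, the link lies in the class
$\mathbb F(\beta_0,M)$ of functions with
$\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|\,|x-y|^{-\beta_0}\le M$.
\end{assumption}

The estimator uses neither $\beta_0$ nor $M$. Put
\[
h_{\min}=n^{-1}\ln^{1+2/\omega}n,\qquad \hh^2=n^{-1}\ln^{1+1/\omega}n,
\]
and let $n_0$ be the least positive integer such that
\begin{equation}\label{n0}
(M\vee1)\max\bigl\{\hh^{\beta_0},\,h_{\min}^{\beta_0}\ln^{1/\omega}n\bigr\}\le1
\qquad\text{for all }n\ge n_0 .
\end{equation}

\paragraph{Objectives.}
The original proof splits the sample space into three events and uses
Rosenthal's inequality. It also needs three lemmas from a supplement: a set
of three bias bounds, and two uniform deviation bounds that rest on the
theory of upper functions of \citet{L13}. Our aim is a complete proof whose
only probabilistic tool is Bernstein's inequality. Three observations give it.

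First, the selected estimator can be compared with any candidate on the whole
sample space, so there is no need to locate the selected bandwidth. Second,
all estimators compared by the rule belong to one family indexed by a vector
$w$ and a bandwidth. Up to the oracle's bias, their means depend only on the
component of $w$ across $\theta^*$, and this single fact covers all three
bias bounds. Third, the thresholds already contain a factor $\sqrt{\ln n}$,
which pays for a union bound over a grid of polynomial size. One such bound
handles the design, the noise and the pilot estimator together.

\paragraph{Remarks.}
The estimator and its auxiliary kernels are due to \citet{LS13,LS14}; the
first of these papers treats Gaussian white noise. The oracle bandwidth goes
back to \citet{LMS97}, and pointwise adaptation in the single-index model to
\citet{GL08}. \citet{S26} gives recent lower bounds and discusses the known
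upper bounds. We know of no other proof of the theorem.

The tools used here are not new. Lemma~\ref{l:path} applies the pathwise
argument of \citet{GL11}, given in abstract form by \citet[Theorem~1]{L16},
to the four comparisons already present in \citet{LS14}. Lemma~\ref{l:bias}
expresses the cancellation for which their auxiliary kernels were built.
Truncation followed by Bernstein's inequality on a grid, as in
Lemma~\ref{l:dev}, is a standard device. The contribution is the reduction of
the theorem to these three statements.

\paragraph{Organization of the paper.}
Section~\ref{s:main} describes the estimator and states the theorem.
Section~\ref{s:proofs} contains the whole proof. Section~\ref{s:dim} comments
on higher dimensions.

\section{Main result}\label{s:main}

Fix a kernel $\K:\R\to\R$ and write $\kappa=\|\K\|_\infty$.

\begin{assumption}\label{a:kernel}
The kernel $\K$ is even, vanishes outside $[-1/2,1/2]$, has integral one, and
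is Lipschitz with constant $Q$.
\end{assumption}

In particular, $1\le\|\K\|_1\le\kappa\le Q/2$.

\subsection{Oracle bandwidth}

For $h>0$ and $z\in\R$, let
\[
\Delta(h,z)=\sup_{0<\delta\le h}
\Bigl|\int\K(u)[f(z+\delta u)-f(z)]\dd u\Bigr|,\qquad
\Delta^*(h,z)=\sup_{a>0}\frac1{2a}\int_{z-a}^{z+a}\Delta(h,y)\dd y .
\]
Both are nondecreasing in $h$. The oracle bandwidth is
\[
h^*_{\K,f}(z)=\sup\bigl\{h\in[h_{\min},1]:\
\sqrt{nh}\,\Delta^*(h,z)\le\kappa\sqrt{\ln n}\bigr\}.
\]
Let $n\ge n_0\vee3$, so that $h_{\min}\le1$. Since
$\Delta^*(2h,z)\le\kappa Mh^{\beta_0}$, condition \eqref{n0} gives
\begin{equation}\label{small}
\sqrt{nh}\,\Delta^*(2h,z)\le\kappa\sqrt{\ln n}\qquad\text{for all }h\le h_{\min}.
\end{equation}
Hence the set defining $h^*_{\K,f}(z)$ is not empty.

\subsection{Selection rule}

Put $K(u)=\K(u_1)\K(u_2)$. For a $2\times2$ matrix $E$ with $\det E>0$ and a
point $v\in\R^2$, let
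\[
\hF(E,v)=\frac{\det E}{n}\sum_{i=1}^n\frac{K(E(X_i-v))}{g(X_i)}\,Y_i .
\]
Only design points in the \emph{window} $v+E^{-1}[-1/2,1/2]^2$ contribute.
The window has area $1/\det E$.

Fix $t\in[-1/2,1/2]^2$. For $w\in\R^2$ with $1\le|w|\le2$, write
$w_\perp=(-w_2,w_1)^\top$ and
\[
E_{w,h}=\frac1{|w|^2}\begin{pmatrix}w_1/h&w_2/h\\-w_2&w_1\end{pmatrix},
\qquad \hF_{w,h}=\hF(E_{w,h},t).
\]
Then $E_{w,h}^{-1}u=hu_1w+u_2w_\perp$, and $\hF_{-w,h}=\hF_{w,h}$ because
$\K$ is even. For $\theta,\nu\in\Sph$, set
\[
w(\theta,\nu)=\begin{cases}\nu+\theta,&\nu^\top\theta\ge0,\\
\nu-\theta,&\nu^\top\theta<0.\end{cases}
\]
We have $|w(\theta,\nu)|^2=2(1+|\nu^\top\theta|)$. Thus $\hF_{\theta,h}$ and
$\hF_{w(\theta,\nu),h}$ are exactly the estimators $\hF_{(\theta,h)}(t)$ and
$\hF_{(\theta,h)(\nu,h)}(t)$ of \citet{LS14}.

The threshold involves the pilot estimator
$\widetilde F(v)=\hF(\hh^{-1}I,v)$ and the quantities $C_j=C_j(n)$ of
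Section~\ref{s:const}:
\[
\hF_\infty=2\sup_{v\in[-5/2,5/2]^2}|\widetilde F(v)|+2C_5,\qquad
\Th(\eta)=\frac{2\bigl[\kappa^2\sqrt{\ln n}+\hF_\infty C_1+C_2\bigr]}{\sqrt{n\eta}} .
\]
Let $\Hn=\{1,1/2,1/4,\dots\}\cap[h_{\min}/2,1]$. For
$(\theta,h)\in\Sph\times\Hn$, define
\begin{align*}
R^{(1)}(\theta,h)&=\max_{\eta\in\Hn,\ \eta\le h}
\Bigl[\sup_{\nu\in\Sph}|\hF_{w(\theta,\nu),\eta}-\hF_{\nu,\eta}|-\Th(\eta)\Bigr]_+,\\
R^{(2)}(h)&=\max_{\eta\in\Hn,\ \eta\le h}
\Bigl[\sup_{\nu\in\Sph}|\hF_{\nu,h}-\hF_{\nu,\eta}|-\Th(\eta)\Bigr]_+,\\
J(\theta,h)&=R^{(1)}(\theta,h)+R^{(2)}(h)+\Th(h).
\end{align*}
The estimator is $\hF(t)=\hF_{\hat\theta,\hat h}$, where
$(\hat\theta,\hat h)$ is any measurable minimizer of $J$ over $\Sph\times\Hn$.

\begin{remark}
Changing the sign of $\nu$ shows that the supremum in $R^{(1)}$ may be
restricted to the half-circle $\nu^\top\theta\ge0$. Hence $J$ is continuous
in $\theta$, and a measurable minimizer exists \citep[Lemma~2]{J69}.
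\end{remark}

\subsection{Local oracle inequality}

Let $n_1$ be the least positive integer such that
\begin{equation}\label{n1}
C_3(n)\le\tfrac12\sqrt{n\hh^2}\qquad\text{for all }n\ge n_1 .
\end{equation}

\begin{theorem}[\citealp{LS14}]\label{t:main}
Let Assumptions \ref{a:noise}--\ref{a:kernel} hold. For all
$(f,\theta^*)\in\mathbb F(\beta_0,M)\times\Sph$, $r\ge1$, $n\ge n_0\vee n_1$
and $t\in[-1/2,1/2]^2$,
\[
\mathcal R^{(n)}_{r,t}(\hF,F)\le
c_1\biggl[\frac{\ln n}{n\,h^*_{\K,f}(t^\top\theta^*)}\biggr]^{1/2}+\frac{c_2}{n}.
\]
The constants $c_1,c_2$ depend only on $r$, $M$, $\K$, $Q$, $\ug$ and
$\mathfrak P$.
\end{theorem}

The original statement has the remainder $c_2n^{-1/2}$. The difference is
immaterial, since $h^*_{\K,f}\le1$.

\section{Proofs}\label{s:proofs}

\subsection{Important quantities}\label{s:const}

Let $\mu_q=\sup_{p\in\mathfrak P}(\int|x|^qp(x)\dd x)^{1/q}<\infty$,
$\sigma=\mu_2$ and $\tau=[\Omega^{-1}(4r+1)\ln n]^{1/\omega}$. Put
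\begin{align*}
\ell_1&=730\ln\bigl(16n^2\ug^{-1/2}[12Q+\sqrt2]\bigr)+8r\ln n+394,
&\ell_2&=\ell_1+730\ln\tau,\\
\ell_3&=365\ln\bigl(5n^2Q\ug^{-1/2}\bigr)+8r\ln n+197,
&\ell_4&=\ell_3+365\ln\tau .
\end{align*}
In terms of the function
\[
B(\ell,N;x,y)=2\sqrt2\,\kappa^2x\sqrt{\ell/\ug}+\frac{8\kappa^2y\,\ell}{3\ug\sqrt N},
\]
the constants of \citet{LS14} are
\begin{align*}
C_1&=B(\ell_1,nh_{\min};1,1),&C_2&=B(\ell_2,nh_{\min};\sigma\vee1,\tau),\\
C_3&=B(\ell_3,n\hh^2;1,1),&C_4&=B(\ell_4,n\hh^2;\sigma\vee1,\tau),
\end{align*}
and $C_5=\|\K\|_1^2+C_4/\sqrt{n\hh^2}+1/2$.

Since $\ell_j=O(\ln n)$ and $\tau=O(\ln^{1/\omega}n)$, both $C_1$ and $C_2$
are $O(\sqrt{\ln n})$, $C_5$ is bounded, and $n_1$ is finite. Hence
\[
C_6:=2\kappa^2+2\sup_{n\ge3}\frac{(3M+4C_5)C_1+C_2}{\sqrt{\ln n}}<\infty .
\]
From now on $n\ge n_0\vee n_1$. The inequality in \eqref{n1} fails for $n=2$,
so $n\ge3$. Therefore $\tau\ge1$, $\ell_3$ is the smallest of the $\ell_j$,
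and both $h_{\min}$ and $\hh^2$ lie in $[1/n,1]$.

\subsection{Auxiliary results}

The first lemma holds for every realization of the data.

\begin{lemma}\label{l:path}
For all $(\theta,h)\in\Sph\times\Hn$, we have
$|\hF_{\hat\theta,\hat h}-\hF_{\theta,h}|\le6J(\theta,h)$.
\end{lemma}

When the window lies in $[-3,3]^2$, the mean of $\hF(E,v)$ is
\[
S(E,v)=\int K(u)F(v+E^{-1}u)\dd u .
\]
Write $S_{w,h}=S(E_{w,h},t)$, $z=t^\top\theta^*$ and
$\Phi(\lambda)=\int\K(u)f(z+\lambda u)\dd u$. Note that $\Phi(0)=F(t)$.

\begin{lemma}\label{l:bias}
For $1\le|w|\le2$ and $\eta>0$, we have
$|S_{w,\eta}-\Phi(w_\perp^\top\theta^*)|\le\kappa\Delta^*(2\eta,z)$.
\end{lemma}

Let $\mathcal T=\{\max_i|\varepsilon_i|\le\tau\}$. By
Assumption~\ref{a:noise}, $\Pb(\overline{\mathcal T})\le2\Upsilon n^{-4r}$.

\begin{lemma}\label{l:dev}
Let $s>0$ and $m\ge0$. Let $\mathcal P$ be a set of pairs $(E,v)$ such that
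the entries of $E$ lie in $[-2n,2n]$, the window lies in $[-3,3]^2$ and has
area in $[s,4s]$, and $|F|\le m$ on the window. Then there is an event
$\mathcal N$ with $\Pb(\mathcal N)\le n^{-8r}$ such that, on
$\mathcal T\setminus\mathcal N$,
\[
\sqrt{ns}\,|\hF(E,v)-S(E,v)|\le B(\ell_3,2ns;m+\sigma,m+\tau)
\qquad\text{for all }(E,v)\in\mathcal P .
\]
\end{lemma}

The lemmas are proved in Section~\ref{s:lemmas}.

\subsection{Proof of Theorem \ref{t:main}}

Let $m=\max_{[-5/2,5/2]^2}|F|\le M$. We apply Lemma~\ref{l:dev} to the
following families.
\begin{itemize}
\item[(a)] For each $\eta\in\Hn$, take the pairs $(E_{w,\eta},t)$ with
$1\le|w|\le2$, and $s=\eta$. The entries are at most $1/\eta\le2n$ in
modulus. The windows have area $\eta|w|^2$ and lie within distance $\sqrt2$
of $t$, so $|F|\le m$ on them. As $2n\eta\ge nh_{\min}$, the bound of the
lemma is at most $mC_1+C_2$.
\item[(b)] Take the pairs $(\hh^{-1}I,v)$ with $v\in[-5/2,5/2]^2$, and
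$s=\hh^2$. On the window centred at $v$ we have
$|F-F(v)|\le M\hh^{\beta_0}\le1$, by \eqref{n0}. So the lemma applies with
$m+1$ in place of $m$, and its bound is at most $(m+1)C_3+C_4$. Moreover,
$|S(\hh^{-1}I,v)-F(v)|\le\|\K\|_1^2$.
\end{itemize}
There are at most $\log_2n+3\le n^4$ families. Let $\mathcal A$ be the event
$\mathcal T$ with their exceptional events removed. Then
\begin{equation}\label{prob}
\Pb(\overline{\mathcal A})\le(2\Upsilon+1)n^{-4r}.
\end{equation}

\paragraph{Risk computation under $\mathcal A$.}
$1^0$. By (b) and \eqref{n1}, for all $v\in[-5/2,5/2]^2$,
\[
|\widetilde F(v)-F(v)|\le\|\K\|_1^2+\frac{m+1}2+\frac{C_4}{\sqrt{n\hh^2}}
=\frac m2+C_5 .
\]
Hence $m\le\hF_\infty\le3m+4C_5$. Together with (a), this gives
\begin{equation}\label{noise}
2|\hF_{w,\eta}-S_{w,\eta}|\le\Th(\eta)\le C_6\sqrt{\frac{\ln n}{n\eta}}
\qquad\text{for }1\le|w|\le2,\ \eta\in\Hn .
\end{equation}

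$2^0$. Let $h$ be the largest element of $\Hn$ with
$\sqrt{nh}\,\Delta^*(2h,z)\le\kappa\sqrt{\ln n}$. It exists, because the
smallest element of $\Hn$ qualifies by \eqref{small}. We have
\begin{equation}\label{choice}
\kappa\Delta^*(2h,z)\le\tfrac12\Th(h),\qquad h^*_{\K,f}(z)\le4h .
\end{equation}
The first inequality follows from the definition of $\Th$. The second is
trivial if $h=1$. Otherwise $2h\in\Hn$ does not qualify, so every $h'\ge4h$
satisfies
$\sqrt{nh'}\,\Delta^*(h',z)\ge\sqrt{2nh}\,\Delta^*(4h,z)>\kappa\sqrt{\ln n}$.

$3^0$. By Lemma~\ref{l:bias}, \eqref{noise} and \eqref{choice},
\begin{equation}\label{key}
|\hF_{w,\eta}-\Phi(w_\perp^\top\theta^*)|\le\tfrac12\bigl[\Th(h)+\Th(\eta)\bigr]
\qquad\text{for }1\le|w|\le2,\ \eta\in\Hn,\ \eta\le h .
\end{equation}
Adding $\pm\theta^*$ to $w$ does not change $w_\perp^\top\theta^*$. So any two
estimators compared at level $\eta$ in $R^{(1)}(\theta^*,h)$ or in
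$R^{(2)}(h)$ have the same centre $\Phi(\nu_\perp^\top\theta^*)$ in
\eqref{key}. As $\Th$ is decreasing, they differ by at most
$\Th(h)+\Th(\eta)$. Thus $R^{(1)}(\theta^*,h)$ and $R^{(2)}(h)$ are at most
$\Th(h)$, and $J(\theta^*,h)\le3\Th(h)$.

Taking $w=\theta^*$ and $\eta=h$ in \eqref{key} gives
$|\hF_{\theta^*,h}-F(t)|\le\Th(h)$. By Lemma~\ref{l:path}, \eqref{noise} and
\eqref{choice}, we conclude that on $\mathcal A$
\begin{equation}\label{good}
|\hF(t)-F(t)|\le19\Th(h)\le38\,C_6\sqrt{\frac{\ln n}{n\,h^*_{\K,f}(z)}} .
\end{equation}

\paragraph{Risk computation under $\overline{\mathcal A}$.}
Since $n\hat h\ge1/2$, we always have
$|\hF(t)-F(t)|\le M+2\kappa^2\ug^{-1}\sum_i|Y_i|$. The $L_{2r}(\Pb)$ norm of
the right-hand side is at most $3\kappa^2\ug^{-1}(M+\mu_{2r})n$. By the
Cauchy--Schwarz inequality and \eqref{prob},
\[
\bigl(\E|\hF(t)-F(t)|^r\mathbf 1_{\overline{\mathcal A}}\bigr)^{1/r}
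\le3\kappa^2\ug^{-1}(M+\mu_{2r})(2\Upsilon+1)^{1/(2r)}\,n^{-1}=:c_2n^{-1}.
\]
Together with \eqref{good}, this proves the theorem with $c_1=38C_6$.\qed

\subsection{Proofs of the lemmas}\label{s:lemmas}

\begin{proof}[Proof of Lemma \ref{l:path}]
Put $\eta=h\wedge\hat h$. Since
$w(\theta,\hat\theta)=\pm w(\hat\theta,\theta)$, the middle term of the chain
\[
\hF_{\hat\theta,\hat h},\quad\hF_{\hat\theta,\eta},\quad
\hF_{w(\theta,\hat\theta),\eta}=\hF_{w(\hat\theta,\theta),\eta},\quad
\hF_{\theta,\eta},\quad\hF_{\theta,h}
\]
can be written in both ways. The four increments are bounded in modulus by
$\Th(\eta)$ plus, respectively, $R^{(2)}(\hat h)$, $R^{(1)}(\theta,h)$,
$R^{(1)}(\hat\theta,\hat h)$ and $R^{(2)}(h)$. Their sum is at most
$J(\hat\theta,\hat h)+J(\theta,h)+4\Th(\eta)$. Finally,
$J(\hat\theta,\hat h)\le J(\theta,h)$, and therefore
$\Th(\eta)=\Th(h)\vee\Th(\hat h)\le J(\theta,h)$.
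\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bias}]
With $a=\eta w^\top\theta^*$ and $\lambda=w_\perp^\top\theta^*$,
\[
S_{w,\eta}=\int\K(u_2)\int\K(u_1)f(z+\lambda u_2+au_1)\dd u_1\dd u_2 .
\]
Since $|a|\le2\eta$ and $\K$ is even, the inner integral is within
$\Delta(2\eta,z+\lambda u_2)$ of $f(z+\lambda u_2)$. Hence
\[
|S_{w,\eta}-\Phi(\lambda)|\le
\kappa\int_{-1/2}^{1/2}\Delta(2\eta,z+\lambda u)\dd u\le\kappa\Delta^*(2\eta,z).
\]
For $\lambda\ne0$ the last step is the definition of $\Delta^*$. It extends
to $\lambda=0$ because $\Delta(2\eta,\cdot)$ is continuous, being a supremum
of $\beta_0$-H\"older functions with the common constant $2\kappa M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dev}]
We use Bernstein's inequality in the following form
\citep[Theorem~2.10]{BLM13}. If $\xi_i$ are independent and centred, with
$|\xi_i|\le a$ and $\sum_i\E\xi_i^2\le V$, then
\[
\Pb\Bigl\{\Bigl|\sum_i\xi_i\Bigr|>\sqrt{2V\ell}+a\ell/3\Bigr\}\le2e^{-\ell}
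\qquad\text{for all }\ell>0 .
\]
Write $\ell=\ell_3$, $b=\kappa^2(m+\tau)/\ug$ and
$V=4ns\kappa^4(m+\sigma)^2/\ug$. For $(E,v)\in\mathcal P$, let
\[
\zeta_i=\frac{K(E(X_i-v))}{g(X_i)}
\bigl[F(X_i)+\varepsilon_i\mathbf 1_{\{|\varepsilon_i|\le\tau\}}\bigr],
\qquad Z(E,v)=\sum_{i=1}^n(\zeta_i-\E\zeta_i).
\]
The truncated noise is centred by symmetry, so
$\hF(E,v)-S(E,v)=n^{-1}\det(E)Z(E,v)$ on $\mathcal T$. Also $|\zeta_i|\le b$,
and integrating over the window gives $\sum_i\E\zeta_i^2\le V$. Thus, for a
fixed pair,
\begin{equation}\label{bern}
|Z(E,v)|\le\sqrt{2V\ell}+2b\ell/3
\end{equation}
with probability at least $1-2e^{-\ell}$.

The six coefficients of the map $x\mapsto Ex-Ev$ lie in $[-12n,12n]$. Cover
$[-12n,12n]^6$ by $\lceil336Qn^2\rceil^6\le(5Qn^2)^{12}$ cubes of side
$\delta=1/(14Qn)$; the count uses $Q\ge2$ and $n\ge3$. In each cube that
contains the coefficients of a pair of $\mathcal P$, choose one such pair.
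Let $\mathcal N$ be the event that \eqref{bern} fails for a chosen pair. Then
$\Pb(\mathcal N)\le2(5Qn^2)^{12}e^{-\ell}\le n^{-8r}$.

For two pairs of $\mathcal P$ in the same cube and $x\in[-3,3]^2$, the values
of $E(x-v)$ differ by at most $7\delta$ in each coordinate. So the values of
$K(E(x-v))$ differ by at most $14\kappa Q\delta=\kappa/n$. On the union of
the two windows, $|F|\le m$ and $g\ge\ug$. Hence the two versions of
$\zeta_i$ differ by at most $b/n$, and the two values of $Z$ by at most $2b$.
As $\ell\ge6$, outside $\mathcal N$ we get $|Z|\le\sqrt{2V\ell}+b\ell$ on all
of $\mathcal P$. Since $\det E\le1/s$, on $\mathcal T\setminus\mathcal N$
\[
\sqrt{ns}\,|\hF(E,v)-S(E,v)|\le
2\sqrt2\,\kappa^2(m+\sigma)\sqrt{\ell/\ug}
+\frac{\kappa^2(m+\tau)\ell}{\ug\sqrt{ns}} .
\]
This is at most $B(\ell,2ns;m+\sigma,m+\tau)$, because $\sqrt2<8/3$.
\end{proof}

\section{Higher dimensions}\label{s:dim}

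\citet[Remark~2]{LS14} name the construction of symmetric auxiliary
estimators as the obstacle to dimensions $d>2$. The proof above indicates how
to build them.

Let $\mathcal L$ be a bounded radial function on $\R^{d-1}$ with integral
one, supported in the ball of radius $1/2$. Let $O_w$ be a linear isometry of
$\R^{d-1}$ onto the orthogonal complement of $w$. Define $\hF_{w,h}$ by using
the kernel $\K(u)\mathcal L(y)$ in the coordinates $x=t+huw+|w|O_wy$. The
result depends neither on $O_w$ nor on the sign of $w$, so Lemma~\ref{l:path}
is unchanged. If $\mathcal L_1$ is the one-dimensional marginal of
$\mathcal L$, then
\[
S_{w,\eta}=\iint\K(u)\mathcal L_1(y)
f\bigl(z+\eta u\,w^\top\theta^*+\lambda y\bigr)\dd u\dd y,
\qquad\lambda^2=|w|^2-(w^\top\theta^*)^2 .
\]
Here $|\lambda|$ is the distance from $w$ to the line $\R\theta^*$, which is
again unchanged when $\pm\theta^*$ is added to $w$. The proof of
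Lemma~\ref{l:bias} then applies, with $\mathcal L_1$ in place of $\K$ in
$\Phi$ and $\kappa$. The pilot bandwidth and the thresholds would have to be
recalibrated. We do not do this here and claim no risk bound for $d>2$.

\end{document}
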